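\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Aut}{{\rm Aut}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Nm}{{\rm Nm}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Fcal}{{\mathcal F}}
\newcommand{\Hcal}{{\mathcal H}}
\newcommand{\Lcal}{{\mathcal L}}
\newcommand{\Ocal}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\proof}{\noindent{\bf Proof: }}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1:}}
\newcommand{\remark}[1]{\medskip\noindent{\bf #1:}}
\newcommand{\qed}{\hfill$\Box$}

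\title{Stability of Picard bundles for arbitrary polarizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Picard bundles $P_d$ on the Jacobian $J$ of a complex curve are known to be
stable with respect to the theta divisor. We show that this depends on the
polarization. If $J$ has an isogeny factor with real multiplication by a field
of maximal degree, then infinitely many $P_d$ are unstable for suitable
principal polarizations. If $J$ has only finitely many automorphisms, then every
$P_d$ is stable for every polarization. In genus at most three these are the
only two possibilities. For every curve we prove a sharp bound on the first
Chern classes of subsheaves of $P_d$. It implies that $P_d$ is stable for any
given polarization once $d$ exceeds an explicit number. In genus two we decide
the question for each single $d$.
\end{abstract}

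\section*{Introduction}

Let $X$ be a smooth projective complex curve of genus $g\geq 2$, and let
$(J,\theta)$ be its Jacobian. For $d\geq 2g-1$ the spaces $H^0(X,L)$ with
$L\in\Pic^d(X)\cong J$ form a vector bundle $P_d$ of rank $d-g+1$, the Picard
bundle (see \cite{Mat} and \cite{Sch}). We ask whether $P_d$ is slope stable with
respect to every polarization of $J$.

For the polarization $\theta$ stability was proved by Umemura \cite{Ume} when
$g=2$, by Kempf \cite{Kem} when $d=2g-1$, and by Ein and Lazarsfeld \cite{EL} in
general. Later extensions to other Picard sheaves on Jacobians, such as
\cite{Li} and recently \cite{Bho}, also concern $\theta$. On a very general
Jacobian every polarization is numerically a multiple of $\theta$. For
Jacobians of larger Picard number these results leave the question open, and we
know of no treatment of it. The answer turns out to be negative, and to depend on
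the arithmetic of the ring $\End(J)$.

We begin with an estimate which does not refer to any polarization.
Theorem \ref{bound} states that $-c_1(U)-\frac ud\theta$ is nef for every
subsheaf $U\subset P_d$ of rank $u$. Semistability for all polarizations is the
same assertion with $d-g+1$ in place of $d$. The proof uses the curvature of
$L^2$-metrics on direct images (cf.~\cite{TW}) and the maximum principle, as in
Kobayashi's vanishing theorem (see \cite{Kob}). The point is to choose a
separate flat metric on $X$ for each tangent direction of $J$.

Two positive results follow. If $\Aut(J)$ is finite, then all Picard bundles
are stable for all polarizations (theorem \ref{finite}). On an arbitrary
Jacobian, $P_d$ is stable for a given polarization $H$ as soon as $d$ exceeds a
bound depending only on $g$ and the eigenvalues of $H$ (theorem \ref{large}).

The main result is theorem \ref{unstable}. Suppose that some symmetric
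endomorphism of $J$ has an irrational eigenvalue of multiplicity one. This is
what we mean by a factor with real multiplication by a field of maximal degree.
Then, for a set of degrees $d$ with bounded gaps, $P_d$ is unstable with respect
to the image of $\theta$ under a suitable automorphism of $J$. This happens in
every genus, and it shows that the denominator $d$ in theorem \ref{bound} cannot
be lowered. If $g\leq 3$, or if $J$ is simple of prime dimension, we conclude
that all Picard bundles are stable for all polarizations if and only if
$\Aut(J)$ is finite (corollary \ref{iff}). For $g\geq 4$ there is a class of
Jacobians which our results do not decide. It is described at the end of
section \ref{general}.

In the last section we treat each degree separately for $g=2$
(theorem \ref{genus2}). For the Picard bundle of rank two the criterion is the
solvability of a negative Pell equation.

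\section{Preliminaries}

We fix a point $x_0\in X$. It gives an embedding $\iota:X\to J$ with
$\iota(x_0)=0$, and it identifies $\Pic^d(X)$ with $J$. Let $\Lcal$ be the
Poincar\'e bundle on $X\times\Pic^d(X)$, with a fixed trivialization along
$\{x_0\}\times\Pic^d(X)$, and let $p$ be the second projection. We always assume
$d\geq 2g-1$ and set
$$P_d=p_*\Lcal\,,\qquad k=d-g+1\,.$$
The formation of $P_d$ commutes with base change, and ${\rm ch}(P_d)=k-\theta$
(see chapters VII and VIII of \cite{ACGH}). By $\Aut(J)$ we mean the group of
automorphisms of $J$ fixing the origin.

We identify the tangent space $V$ of $J$ with the space of antiholomorphic
$1$-forms on $X$, a form $\xi$ deforming a holomorphic structure $\dbar$ to
$\dbar+\xi$. We give $V$ the hermitian product with
$$\langle\bar\omega,\bar\omega\rangle=\frac{i}{2\pi}\int_X\omega\wedge\bar\omega\,.$$
The map $A\mapsto\varphi_\theta^{-1}\varphi_A$ identifies $\NS(J)$ with the group
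of endomorphisms fixed by the Rosati involution $f\mapsto f'$. We use the same
letter for a class and for the selfadjoint operator which it induces on $V$.
Thus $\theta$ is the identity. Traces, determinants and eigenvalues always refer
to $V$. We need the following standard facts (see chapters 2, 3, 5 and 11 of
\cite{BL}).

\begin{enumerate}
\item Along a line $t\mapsto a+t\xi$ in $J$, the invariant form representing $A$
restricts to $\langle A\xi,\xi\rangle\frac{i}{2\pi}dt\wedge d\bar t$. For
$A=\theta$ this expresses that $\theta$ is the cup product on $H^1(X,\Z)$, the
vector $\xi$ corresponding to the real class $(\xi-\bar\xi)/2\pi i$.
\item A class $A$ is nef (resp.~ample) if and only if its eigenvalues are
nonnegative (resp.~positive). For $f\in\End(J)$ we have $f^*A=f'Af$.
\item If $H$ is ample, then $A.H^{g-1}=(g-1)!\,\det(H)\,\tr(AH^{-1})$.
Moreover, $\deg\iota^*A=\tr(A)$.
\item The characteristic polynomial of $A\in\NS(J)$ has integer coefficients.
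So the eigenvalues are totally real algebraic integers, and conjugates occur
with the same multiplicity.
\end{enumerate}

For a polarization $H$ it is convenient to normalize degrees by
$$\deg_H(A)=\frac{A.H^{g-1}}{\theta.H^{g-1}}=\tr(AW_H)\,,\qquad
\mbox{where}\quad W_H=\frac{H^{-1}}{\tr(H^{-1})}\,.$$
The operator $W_H$ is positive of trace one. The slope of a torsion free sheaf
$U$ of rank $u$ is $\mu_H(U)=\deg_H(c_1(U))/u$. In particular,
$$\mu_H(P_d)=-\frac1k\qquad\mbox{for every }H\,.$$
Stability always means slope stability, and unstable means not semistable. We
write $\mu_H^{\max}$ for the largest slope of a nonzero subsheaf. In
characteristic zero the Harder-Narasimhan filtration commutes with pullback by
finite surjective morphisms of smooth varieties, if the polarization is pulled
back as well (see lemma 3.2.2 in \cite{HL}).

The first lemma supplies the classes used in the instability theorem. Its
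second part is the familiar relative denseness of cut and project sets
(cf.~\cite{Mey}).

\begin{lemma}\label{arith}
Let $A\in\NS(J)$ have an irrational eigenvalue $\lambda$. Let $z\mapsto z_i$,
$1\leq i\leq h$, be the real embeddings of $F=\Q(\lambda)$, with $z_1=z$. Let
$V_i$ be the eigenspace of $A$ for $\lambda_i$, and let $V'$ be the sum of the
remaining eigenspaces. For $z\in F$, denote by $\tilde z$ the operator which is
$z_i$ on $V_i$ and the identity on $V'$. There is an integer $N\geq 1$ such that
$\tilde z\in\NS(J)$ for all $z\in 1+N\Ocal_F$. Furthermore:
\begin{enumerate}
\item[(1)] There is a unit $\eta\in 1+N\Ocal_F$ with $|\eta_1|>1>|\eta_i|$ for
$i\geq 2$, and $\tilde\eta$ is an automorphism of $J$.
\item[(2)] For each $\varepsilon>0$ there is a number $R$ such that every real
interval of length $R$ contains $z_1$ for some $z\in 1+N\Ocal_F$ with
$0<z_i<\varepsilon$ for all $i\geq 2$.
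\end{enumerate}
\end{lemma}
\proof
Since $A$ is diagonalizable, the algebra $\Q[A]$ is a product $F\times F'$, where
$F'$ may be zero. Its elements are symmetric, and $\tilde z=1+(z-1,0)$. It suffices
to choose $N$ with $N\Ocal_F\times 0\subset\End(J)$.

(1) Dirichlet's unit theorem gives a unit satisfying the inequalities. A
suitable power $\eta$ of it is congruent to $1$ modulo $N$. The same then holds
for $\eta^{-1}$, which provides the inverse of $\tilde\eta$.

(2) Consider the lattice $\Lambda=N\Ocal_F$ in $\R^h$. Its dual lattice is
contained in $F$, so no nonzero element of it is orthogonal to the first
basis vector $e_1$. By Kronecker's theorem, every line parallel to $e_1$ is
dense in the torus $\R^h/\Lambda$. Let
$$\Omega=\{y\in\R^h \mid |y_1|<1,\ 0<1+y_i<\varepsilon\mbox{ for }i\geq 2\}\,.$$
The open sets $\Omega+se_1$ cover the torus. By compactness those with
$|s|\leq S$ suffice, for some $S$. Given $t\in\R$, we apply this to the point
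$-te_1$ and find $\ell\in\Lambda\cap(\Omega+(t+s)e_1)$ with $|s|\leq S$. Then
$z=1+\ell$ satisfies $|z_1-t|\leq S+2$ and $0<z_i<\varepsilon$ for $i\geq 2$.
\qed

\begin{lemma}\label{aut}
The group $\Aut(J)$ is finite if and only if all eigenvalues of all classes in
$\NS(J)$ are integers.
\end{lemma}
\proof
An eigenvalue which is not an integer is irrational. In that case the
automorphism $\tilde\eta$ of lemma \ref{arith} has infinite order. Conversely,
suppose that all eigenvalues are integers, and let $f\in\Aut(J)$. The class
$f^*\theta=f'f$ is ample of determinant one, so all its eigenvalues equal one.
Hence $\Aut(J)$ is the automorphism group of the polarized variety $(J,\theta)$,
which is finite.
\qed

\section{Picard bundles in arbitrary genus}\label{general}
\subsection{The slope estimate}

\begin{theorem}\label{bound}
Let $U\subset P_d$ be a coherent subsheaf of rank $u>0$. Then the class
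$$-c_1(U)-\frac ud\,\theta$$
is nef. In particular, $\mu_H^{\max}(P_d)\leq -1/d$ for every polarization $H$.
\end{theorem}

\proof
Put $C=-c_1(U)$. Let $\xi=\bar\omega\in V$ be a vector of length one, so that the
form $\nu=\frac{i}{2\pi}\omega\wedge\bar\omega$ has total mass one. We have to show
that $\langle C\xi,\xi\rangle\geq u/d$. The argument has three parts:
\begin{itemize}
\item The form $\nu$ determines a hermitian metric on $P_d$ (step 1).
\item In the direction $\xi$ the curvature of this metric is at most $-1/d$
(steps 2 and 3).
\item The maximum principle transfers this bound to $\det U$ (steps 4 and 5).
\end{itemize}

\step{1}
On each fibre $L$ of $\Lcal$ there is a unique hermitian metric whose first Chern
form is $d\cdot\nu$, and for which the trivializing vector at $x_0$ has length
one. We define
$$\|\sigma\|^2=\int_X|\sigma|^2\,\nu\qquad\mbox{for }\sigma\in H^0(X,L)\,.$$

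Near a given point $L_0$ this metric has a simple description. Pull back the
smooth bundle $L_0$ to $X\times V$, and give it the holomorphic structure which is
$\dbar+\zeta$ on $X\times\{\zeta\}$ and trivial in the directions of $V$. This
holomorphic bundle is trivialized along $\{x_0\}\times V$. By the universal
property it is isomorphic, together with its trivialization, to the pullback of
$\Lcal$ under the covering $V\to\Pic^d(X)$ which sends $0$ to $L_0$. If $\nabla$
is the Chern connection of $L_0$, then the same metric has Chern connection
$\nabla+\zeta-\bar\zeta$ for the structure $\dbar+\zeta$. Since $\zeta$ is closed,
the curvature is unchanged. So the metrics chosen above all become equal to the
metric of $L_0$.

Consequently, the pullback of $P_d$ to $V$ is a holomorphic subbundle of the
trivial bundle with fibre $\Hcal=L^2(X,L_0;\nu)$, and $\|\cdot\|$ is the induced
metric. In particular, it is a smooth metric on $P_d$.

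\step{2}
{\em Let $\sigma$ be a holomorphic section of $L_0$, and let $w$ be a smooth
section with $\dbar w=-\bar\omega\,\sigma$. Then $\|w\|^2\geq\|\sigma\|^2/d$.}

\smallskip
Outside the zeros of $\omega$ we write $\nabla\sigma=\omega\,\tau$. The definition
of the first Chern form gives
$$\frac{i}{2\pi}\partial\dbar|\sigma|^2=\bigl(|\tau|^2-d\,|\sigma|^2\bigr)\,\nu\,.$$
Integration over $X$ yields
\begin{equation}\label{tau}
\|\tau\|^2=d\,\|\sigma\|^2\,.
\end{equation}
Let $(\cdot\,,\cdot)$ be the pointwise hermitian product, linear in the first
variable. The $1$-form $(w,\sigma)\,\omega$ is smooth on $X$, and its exterior
derivative is
$$\dbar(w,\sigma)\wedge\omega=\bigl(-|\sigma|^2+(w,\tau)\bigr)\,
\bar\omega\wedge\omega\,.$$
Stokes' theorem therefore gives $\|\sigma\|^2=\int_X(w,\tau)\,\nu$. By the
Cauchy-Schwarz inequality and (\ref{tau}) we get
$\|\sigma\|^4\leq d\,\|w\|^2\|\sigma\|^2$, as claimed.

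\step{3}
Let $\sigma(t)$ be a local holomorphic section of $P_d$ along the line
$t\mapsto L_0+t\xi$. By step 1 it is a holomorphic family of smooth sections of
$L_0$ with $(\dbar+t\bar\omega)\sigma(t)=0$. Differentiating at $t=0$, we find
$\dbar\sigma'(0)=-\bar\omega\,\sigma(0)$. Let $w$ be the component of $\sigma'(0)$
orthogonal to $P=H^0(X,L_0)$ in $\Hcal$. It satisfies the same equation, so step 2
gives
\begin{equation}\label{second}
\|w\|^2\geq\frac1d\,\|\sigma(0)\|^2\,.
\end{equation}

\step{4}
The inclusion $U\subset P_d$ defines a nonzero section $s$ of
$\bigwedge^uP_d\otimes D$, where $D=(\det U)^{-1}$. Its values are decomposable
on a dense open set, hence everywhere. We give $D$ a metric whose first Chern form
is the invariant form of class $C$. Now we choose for $L_0$ a point where
$\|s\|$ attains its maximum.

Along the line $L_0+t\xi$ we write $s=\phi(t)\otimes e(t)$. Here $e$ is a local
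holomorphic frame of $D$, and $\phi$ is a holomorphic function with values in
$\bigwedge^u\Hcal$, normalized by $\|\phi(0)\|=1$. At $t=0$ we have
\begin{equation}\label{max}
0\ \geq\ \frac{\partial^2}{\partial t\,\partial\bar t}\log\|s\|^2
\ =\ {\rm dist}\bigl(\phi'(0),\C\phi(0)\bigr)^2-\langle C\xi,\xi\rangle\,.
\end{equation}

\step{5}
Write $\phi(0)=\sigma_1\wedge\ldots\wedge\sigma_u$ with orthonormal
$\sigma_j\in P$, and extend each $\sigma_j$ to a local holomorphic section
$\sigma_j(t)$ of $P_d$. The difference
$\phi(t)-\sigma_1(t)\wedge\ldots\wedge\sigma_u(t)$ is $t$ times a section of
$\bigwedge^uP_d$. With $w_j$ attached to $\sigma_j(t)$ as in step 3, it follows that
$$\phi'(0)\equiv\sum_{j=1}^u\sigma_1\wedge\ldots\wedge\sigma_{j-1}\wedge w_j\wedge
\sigma_{j+1}\wedge\ldots\wedge\sigma_u\qquad
\mbox{modulo }{\textstyle\bigwedge^u}P\,.$$
The summands are orthogonal to each other and to $\bigwedge^uP$, and the $j$th
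one has length $\|w_j\|$. Since $\phi(0)$ lies in $\bigwedge^uP$, the inequalities
(\ref{max}) and (\ref{second}) give
$$\langle C\xi,\xi\rangle\ \geq\ \sum_{j=1}^u\|w_j\|^2\ \geq\ \frac ud\,.$$
\qed

\subsection{Two stability results}

\begin{theorem}\label{finite}
If $\Aut(J)$ is finite, then $P_d$ is stable for all $d\geq 2g-1$ and all
polarizations.
\end{theorem}
\proof
Let $U\subset P_d$ have rank $0<u<k$. By theorem \ref{bound} the eigenvalues of
$C=-c_1(U)$ are positive, and by lemma \ref{aut} they are integers. Hence
$\deg_H(C)\geq 1$ for every $H$, and $\mu_H(U)\leq-1/u<-1/k$.
\qed

\remark{Remark}
This proof uses only that $C$ is ample. That also follows from the
ampleness of the dual of $P_d$ (see chapter VII of \cite{ACGH}). The next theorem
needs the precise bound.

\begin{theorem}\label{large}
Let $H$ be a polarization of an arbitrary Jacobian, with eigenvalues
$h_1\leq\ldots\leq h_g$. If $d\geq 2g-1$ and
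$$d\ \geq\ (g-1)\sum_{i=1}^g\frac{h_g}{h_i}\,,$$
then $P_d$ is stable with respect to $H$.
\end{theorem}
\proof
Let $w$ be the smallest eigenvalue of $W_H$. The assumption reads
$w\geq(g-1)/d$. Suppose that $U\subset P_d$ has rank $0<u<k$ and that
$C=-c_1(U)$ satisfies $\deg_H(C)\leq u/k$.

The smallest eigenvalue $\alpha$ of $C$ is then less than one, and it is positive
by theorem \ref{bound}. The norm of $\alpha-1$ is a nonzero integer, while
$|\alpha-1|<1$. So some conjugate $\beta$ of $\alpha$ has $|\beta-1|>1$. As $\beta$
is an eigenvalue of $C$, it is positive, and hence $\beta>2$.

The operator $B=C-\frac ud\theta$ is nonnegative by theorem \ref{bound}, and we
have just seen that $\tr(B)>1$. We arrive at the contradiction
$$w\ <\ \tr(BW_H)\ \leq\ \frac uk-\frac ud\ =\ \frac{u(g-1)}{kd}\ <\
\frac{g-1}{d}\,.$$
\qed

\subsection{The instability theorem}

We obtain subsheaves of $P_d$ by restricting theta functions from $J$ to $X$.
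In Mukai's language \cite{Muk2}, we take the Fourier transform of the restriction
map $M\to M|_X$.

\begin{proposition}\label{sub}
Let $A\in\NS(J)$ be ample with $d=\tr(A)\geq 2g-1$. Then for every
polarization $H$ we have
$$\mu_H^{\max}(P_d)\ \geq\ -\deg_H(A^{-1})\,.$$
\end{proposition}
\proof
Let $M$ be a line bundle of class $A$, and let $m:X\times J\to J$ be the map
$(x,a)\mapsto\iota(x)+a$. The bundle $m^*M$ has degree $\tr(A)=d$ on the fibres
of the projection $p:X\times J\to J$. It defines a morphism
$$\psi:J\to\Pic^d(X)\,,\qquad a\mapsto\iota^*t_a^*M\,.$$
Up to a translation, $\psi$ is the homomorphism $\iota^*\circ\varphi_M$. Since
$\iota^*:\Pic^0(J)\to J$ is $\varphi_\theta^{-1}$ up to sign, this homomorphism is
$\pm A$. Hence $\psi$ is finite and surjective. It pulls the rational class
$A^{-1}$ back to $AA^{-1}A=c_1(M)$.

The restriction of $m^*M$ to $\{x_0\}\times J$ is $M$. Therefore
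$(1\times\psi)^*\Lcal\cong m^*M\otimes p^*M^{-1}$, and base change gives
$$\psi^*P_d\cong p_*(m^*M)\otimes M^{-1}\,.$$
The ample bundle $M$ has a nonzero section. Its pullback under the surjective map
$m$ is nonzero, and it yields an injection of sheaves $M^{-1}\to\psi^*P_d$. So
$\psi^*P_d$ has a subsheaf of rank one and class $\psi^*(-A^{-1})$. The assertion
follows because the Harder-Narasimhan filtration commutes with $\psi^*$.
\qed

\begin{theorem}\label{unstable}
Suppose that some class in $\NS(J)$ has an irrational eigenvalue of multiplicity
one. Then there are an automorphism $f$ of $J$ and an infinite set $\Sigma$ of
integers $d\geq 2g-1$, with bounded gaps, such that the following holds. For each
$d\in\Sigma$ and all sufficiently large $n$, the bundle $P_d$ is unstable with
respect to the principal polarization $(f^n)^*\theta$.
\end{theorem}
\proof
We apply lemma \ref{arith} to the given eigenvalue. The spaces
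$V_1,\ldots,V_h$ are now lines, and $h\geq 2$.

\step{1}
Let $f=\tilde\eta^{-1}$ and $H_n=(f^n)^*\theta=\tilde\eta^{-2n}$. The eigenvalue
$\eta_1^2$ of $\tilde\eta^2$ is larger than all its other eigenvalues. Hence
$W_{H_n}=\tilde\eta^{2n}/\tr(\tilde\eta^{2n})$ converges to the orthogonal
projection onto $V_1$. For every nonzero $z\in F$ we obtain
\begin{equation}\label{limit}
\lim_{n\to\infty}\deg_{H_n}(\tilde z^{-1})=\frac{1}{z_1}\,.
\end{equation}

\step{2}
Fix $0<\varepsilon\leq 1$. We consider the elements $z\in 1+N\Ocal_F$ with
$z_1\geq 2g$ and $0<z_i<\varepsilon$ for $i\geq 2$. For each of them $\tilde z$ is
an ample integral class, with trace
$$d=z_1+z_2+\ldots+z_h+(g-h)\,.$$
It follows that
\begin{equation}\label{window}
z_1\ <\ d\ <\ z_1+(h-1)\varepsilon+(g-h)\ \leq\ z_1+g-1\,.
\end{equation}
Let $\Sigma$ be the set of these traces. By (\ref{window}) and the second part of
lemma \ref{arith}, it is infinite and has bounded gaps.

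\step{3}
Let $d=\tr(\tilde z)\in\Sigma$. By (\ref{window}) we have $k=d-g+1<z_1$.
Proposition \ref{sub} and (\ref{limit}) now show that for large $n$
$$\mu_{H_n}^{\max}(P_d)\ \geq\ -\deg_{H_n}(\tilde z^{-1})\ >\ -\frac1k\ =\
\mu_{H_n}(P_d)\,.$$
\qed

\remark{Example}
Let $X$ be the curve $y^2=x^5-1$, and let $\zeta\in\Aut(J)$ be induced by
$x\mapsto e^{2\pi i/5}x$. Since $\zeta'=\zeta^{-1}$, the endomorphism
$A=2+\zeta+\zeta^{-1}$ is symmetric. Its eigenvalues are $(3\pm\sqrt5)/2$, so
$\tr(A)=3$ and $\det(A)=1$. For the principal polarization
$H=(A^{-1})^*\theta=A^{-2}$, proposition \ref{sub} gives
$$\mu_H^{\max}(P_3)\ \geq\ -\frac{\tr(A)}{\tr(A^2)}\ =\ -\frac37\ >\ -\frac12\ =\
\mu_H(P_3)\,.$$

\subsection{Consequences}

\begin{corollary}\label{iff}
Suppose that $g\leq 3$, or that $g$ is prime and $J$ is simple. Then the following
are equivalent:
\begin{enumerate}
\item[(1)] The group $\Aut(J)$ is finite;
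\item[(2)] For all $d\geq 2g-1$, the bundle $P_d$ is stable for every
polarization;
\item[(3)] For all large $d$, the bundle $P_d$ is semistable for every principal
polarization.
\end{enumerate}
\end{corollary}
\proof
By theorem \ref{finite}, (1) implies (2), and (2) clearly implies (3). If (1)
fails, then by lemma \ref{aut} some $A\in\NS(J)$ has an irrational eigenvalue.
Let $h\geq 2$ be its degree and $e$ its multiplicity, so that $he\leq g$. If
$g\leq 3$, this forces $e=1$. If $J$ is simple, then $\Q[A]$ is a field, so
$he=g$. For prime $g$ we again get $e=1$. In both cases theorem \ref{unstable}
shows that (3) fails.
\qed

\begin{corollary}
In every genus $g\geq 2$ there are curves for which infinitely many Picard
bundles are unstable with respect to some principal polarization.
\end{corollary}
\proof
Let $Y$ be the curve of the example, with its class $A$, and let $\pi:X\to Y$ be
any covering. The symmetric endomorphism $\pi^*\circ A\circ\Nm$ of $J$ has the
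simple eigenvalues $\deg(\pi)(3\pm\sqrt5)/2$, and its other eigenvalues vanish.
So theorem \ref{unstable} applies to $X$. For $g\geq 3$, a connected double
covering of $Y$ with $2g-6$ branch points has genus $g$.
\qed

\begin{corollary}
{\bf (Sharpness of the slope estimate)}
Suppose that some class in $\NS(J)$ has an eigenvalue of degree $g$ over $\Q$. Then
for every $0<\delta<1$ there are infinitely many $d$ such that $P_d$ has a
subsheaf $U$, of some rank $u>0$, for which
$-c_1(U)-\frac{u}{d-\delta}\,\theta$ is not nef.
\end{corollary}
\proof
We repeat the proof of theorem \ref{unstable} with $h=g$ and
$\varepsilon=\delta/g$. Now (\ref{window}) gives $z_1>d-\delta$. For large $n$ the
maximal destabilizing subsheaf $U$ with respect to $H_n$ thus satisfies
$\mu_{H_n}(U)>-1/(d-\delta)$.
\qed

\remark{Remark 1}
The last corollary applies to the curves $y^2=x^q-1$ with $q=2g+1$ prime. There
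the class $\zeta+\zeta^{-1}$ has the eigenvalue $2\cos(2\pi/q)$.

\remark{Remark 2}
Theorems \ref{finite} and \ref{unstable} leave out the Jacobians on which
irrational eigenvalues occur, but always with multiplicity at least two. This
requires $g\geq 4$. An instance would be a Jacobian isogenous to $B\times B$, where
$\dim(B)\geq 2$ and $\End(B)=\Z$. Theorems \ref{bound} and \ref{large} hold for
such Jacobians, but we cannot decide whether all $P_d$ are stable for all
polarizations. If $X$ covers a curve $Y$, the restrictions of $P_d$ to the
translates of $J(Y)$ are Fourier transforms of direct images of line bundles. So
this case is related to Beauville's conjecture on the stability of direct images
(see \cite{CLV}).

\section{The genus two case}

Let $g=2$, so that $k=d-1$ and $\theta^2=2$. The Mukai vector of a sheaf on $J$
is its Chern character $v=(u,c,\chi)$. The Mukai pairing is
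$$\langle v_1,v_2\rangle=c_1.c_2-u_1\chi_2-u_2\chi_1\,,$$
which is the negative of the Euler form. The vector $v=(k,-\theta,0)$ of $P_d$ has
$\langle v,v\rangle=2$. The idea of splitting such a vector into isotropic ones
goes back to Mukai (cf.~\cite{YY}).

We use the following known result (see \cite{Muk1}, \cite{Bri} and \cite{Yos}).
Let $v_1$ be an integral isotropic vector of positive rank which has pairing one
with some integral vector. Then there are an abelian surface $S$ and a vector
bundle $\Fcal$ on $J\times S$ with two properties. Its restrictions $F_s$ to
$J\times\{s\}$ are semi-homogeneous with vector $v_1$, and the functor
$Rp_{S*}(\Fcal^\vee\otimes p_J^*(-))$ is an equivalence of derived categories.
Semi-homogeneous bundles are semistable for every polarization.

\begin{theorem}\label{genus2}
For $g=2$ and $d\geq 3$ the following are equivalent:
\begin{enumerate}
\item[(1)] $P_d$ is unstable for some polarization;
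\item[(2)] $P_d$ is not stable for some polarization;
\item[(3)] There are a class $C\in\NS(J)$ and integers $r\geq 1$ and $0<u<k$ with
$$C.\theta=kr+1\,,\qquad C^2=2ru\,.$$
\end{enumerate}
\end{theorem}
\proof
Clearly (1) implies (2). Assume that $P_d$ is not stable for $H$. To a subsheaf
$U$ of rank $0<u<k$ with $c_1(U)=-C$ we attach the class $B=kC-u\theta$. By
the stability for $\theta$ we always have $B.\theta>0$. Only finitely many pairs
$(u,C)$ satisfy $B.H\leq 0$, because $C$ is ample and of bounded degree. So there
is a first point $H'$ on the segment from $\theta$ to $H$ at which $B.H'=0$ for
some $U$, and this point is rational.

The bundle $P_d$ is semistable for $H'$. We may assume $U$ to be saturated, and
then $U$ and $P_d/U$ are semistable too. Let $v_1=(u,-C,r)$ and $v_2=v-v_1$ be
their vectors, and put $q=k-u$. Bogomolov's inequality gives
$\langle v_i,v_i\rangle\geq 0$, and the Hodge index theorem gives $B^2<0$. Hence
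$$\langle v_1,v_2\rangle=\frac{q}{2u}\langle v_1,v_1\rangle+
\frac{u}{2q}\langle v_2,v_2\rangle-\frac{B^2}{2uq}\ >\ 0\,.$$
On the other hand
$\langle v_1,v_1\rangle+\langle v_2,v_2\rangle+2\langle v_1,v_2\rangle=2$, and all
these pairings are integers. It follows that $\langle v_1,v_1\rangle=0$ and
$\langle v_1,v\rangle=1$. These are the two equations in (3), and $r\geq 1$
because $C$ is ample.

Now assume (3). Then $v_1=(u,-C,r)$ is isotropic and $\langle v_1,v\rangle=1$, so
we have a family $F_s$ as above. The class $B=kC-u\theta$ satisfies
$$B.\theta=k(kr+1)-2u>0\,,\qquad B^2=-2u(k-u)<0\,.$$
The first inequality says that $\mu_\theta(F_s)<\mu_\theta(P_d)$. Thus
$\Hom(P_d,F_s)=0$, and $\Ext^2(F_s,P_d)=0$ by Serre duality. By the second
inequality $B$ is not nef. Since the nef cone of an abelian surface is its own
dual, there is a polarization $H$ with $B.H<0$. For this polarization
$\mu_H(F_s)>\mu_H(P_d)$.

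Suppose that $P_d$ were semistable for $H$. Then $\Hom(F_s,P_d)=0$, and
$\Ext^1(F_s,P_d)$ would have dimension $\langle v_1,v\rangle=1$ for all $s\in S$.
So the equivalence would take $P_d$ to a shift of a line bundle on $S$. This is
impossible, because $\chi(P_d,P_d)=-2$, whereas $\chi(\Ocal_S)=0$. Hence (1)
holds.
\qed

\begin{corollary}
Let $g=2$, and let $\NS(J)$ be a lattice of rank two with determinant $-\Delta$.
Then the rank two bundle $P_3$ is stable for every polarization if and only if
the equation $x^2-\Delta y^2=-1$ has no solution in integers.
\end{corollary}
\proof
Choose a basis $\theta,A$ of $\NS(J)$. Then $\Delta=(A.\theta)^2-2A^2$, and a class
$C=a\theta+yA$ satisfies
$$C.\theta=2a+y\,A.\theta\,,\qquad (C.\theta)^2-2C^2=\Delta y^2\,.$$
For $k=2$ we must have $u=1$ in theorem \ref{genus2}. A class as in (3) gives
$\Delta y^2=(2r+1)^2-4r=(2r)^2+1$, which is a solution.

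Conversely, let $(x,y)$ be a solution with $x\geq 0$. Since $A^2$ is even,
$\Delta\equiv(A.\theta)^2$ modulo $4$. Reduction modulo $4$ shows that $x=2r$ is
even and that $y\,A.\theta$ is odd. So we can choose $a$ with $C.\theta=2r+1$, and
then $C^2=2r$. It remains to exclude $r=0$. In that case $C$ would have the
eigenvalues $0$ and $1$. It would be a symmetric idempotent, splitting
$(J,\theta)$ into a product, and this does not happen for a Jacobian.
\qed

\begin{thebibliography}{ACGH}
\bibitem[ACGH]{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths, J.~Harris,
{\em Geometry of algebraic curves I}, Springer, 1985.
\bibitem[Bho]{Bho} U.~N.~Bhosle, {\em Picard bundles and twisted Picard bundles on
the Jacobian of a curve}, arXiv:2602.19152.
\bibitem[BL]{BL} C.~Birkenhake, H.~Lange, {\em Complex abelian varieties}, second
edition, Springer, 2004.
\bibitem[Bri]{Bri} T.~Bridgeland, {\em Equivalences of triangulated categories and
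Fourier-Mukai transforms}, Bull.~London Math.~Soc.~31 (1999).
\bibitem[CLV]{CLV} I.~Coskun, E.~Larson, I.~Vogt, {\em Stability of natural bundles
on curves}, arXiv:2602.03944.
\bibitem[EL]{EL} L.~Ein, R.~Lazarsfeld, {\em Stability and restrictions of Picard
bundles, with an application to the normal bundles of elliptic curves}, in:
Complex projective geometry, London Math.~Soc.~Lecture Note Ser.~179, 1992.
\bibitem[HL]{HL} D.~Huybrechts, M.~Lehn, {\em The geometry of moduli spaces of
sheaves}, second edition, Cambridge University Press, 2010.
\bibitem[Kem]{Kem} G.~Kempf, {\em Rank $g$ Picard bundles are stable},
Amer.~J.~Math.~112 (1990).
\bibitem[Kob]{Kob} S.~Kobayashi, {\em Differential geometry of complex vector
bundles}, Princeton University Press, 1987.
\bibitem[Li]{Li} Y.~Li, {\em Spectral curves, theta divisors and Picard bundles},
Internat.~J.~Math.~2 (1991).
\bibitem[Mat]{Mat} A.~Mattuck, {\em Picard bundles}, Illinois J.~Math.~5 (1961).
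\bibitem[Mey]{Mey} Y.~Meyer, {\em Algebraic numbers and harmonic analysis},
North-Holland, 1972.
\bibitem[Muk1]{Muk1} S.~Mukai, {\em Semi-homogeneous vector bundles on an abelian
variety}, J.~Math.~Kyoto Univ.~18 (1978).
\bibitem[Muk2]{Muk2} S.~Mukai, {\em Duality between $D(X)$ and $D(\hat X)$ with its
application to Picard sheaves}, Nagoya Math.~J.~81 (1981).
\bibitem[Sch]{Sch} R.~L.~E.~Schwarzenberger, {\em Jacobians and symmetric
products}, Illinois J.~Math.~7 (1963).
\bibitem[TW]{TW} W.-K.~To, L.~Weng, {\em Curvature of the $L^2$-metric on the
direct image of a family of Hermitian-Einstein vector bundles},
Amer.~J.~Math.~120 (1998).
\bibitem[Ume]{Ume} H.~Umemura, {\em On a property of symmetric products of a curve
of genus 2}, in: Proc.~Internat.~Symp.~on Algebraic Geometry, Kyoto, 1977.
\bibitem[YY]{YY} S.~Yanagida, K.~Yoshioka, {\em Semi-homogeneous sheaves,
Fourier-Mukai transforms and moduli of stable sheaves on abelian surfaces},
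J.~Reine Angew.~Math.~684 (2013).
\bibitem[Yos]{Yos} K.~Yoshioka, {\em Moduli spaces of stable sheaves on abelian
surfaces}, Math.~Ann.~321 (2001).
\end{thebibliography}

\end{document}
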